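\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Oin}{\Omega_{\rm in}}
\newcommand{\Oout}{\Omega_{\rm out}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{Modular parallel transport of multiple intervals\\ in free chiral theories: scattering and holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modular parallel transport of a disjoint region has so far been computed for two intervals of the free fermion. Here we solve it for any number $n$ of intervals, in the vacuum of every free chiral field of weight $h=\frac12,1,\frac32,\ldots$, including the free boson. Modular flow scatters excitations from left endpoints to right endpoints, and we compute its $n\times n$ scattering matrix. The generators of transport are scrambling modes, finite transport is built from wave operators, and the curvature is given by a non-Abelian Toda equation. We show that the half-sided modular inclusion, which was thought to explain the fermionic generators, does not hold. We also determine the closure of the holonomy group for the boson and the fermion. For the boson it contains every vacuum-preserving Bogoliubov transformation of the region. For the fermion the only constraint is on the determinant, which measures differential entropy.
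\end{abstract}

\section{Introduction}

Deforming a region of a quantum field theory changes its modular Hamiltonian. The eigenspaces before and after the deformation can be compared in the manner of Berry, and the resulting connection is called modular parallel transport \cite{berry,mpt,algebraic}. For one interval in the vacuum of a two-dimensional conformal field theory this connection is fixed by symmetry, and its holonomy measures the length of a bulk curve \cite{berry}. Transport can tell theories apart only in less symmetric settings. The simplest of these is a union of intervals $(a_1,b_1)\cup\dots\cup(a_n,b_n)$.

Chen, Czech, Hung and Wong \cite{cchw} opened this subject by computing the generators and the curvature for two intervals of the free fermion. The generators turned out to be endpoint derivatives of the modular Hamiltonian $H$:
\begin{equation}
V_\lambda=\frac{1}{2\pi i}\sum_{k=1}^n\left(-\frac{\partial a_k}{\partial\lambda}\,\partial_{a_k}H+\frac{\partial b_k}{\partial\lambda}\,\partial_{b_k}H\right).
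\label{main}
\end{equation}
They attributed this formula to a half-sided modular inclusion, and on that basis extended it to $n>2$. They regarded the free boson, whose modular Hamiltonian is completely non-local \cite{achp}, as intractable. To our knowledge the bosonic problem has remained open, and so has the holonomy group in either theory.

This paper treats every $n$ and every free chiral field of weight $h=\frac12,1,\frac32,\ldots$. The fermion has $h=\frac12$ and the boson $h=1$, while $h=2$ describes Gaussian fluctuations of the stress tensor at large central charge. Our method is to view modular flow as scattering. An excitation emerges from the left endpoints in the far modular past and falls into the right endpoints in the far future. At each modular frequency $s$, its incoming and outgoing amplitudes are related by a unitary $n\times n$ matrix $S$, which we obtain from a finite linear system. This matrix determines the connection, its curvature and its holonomies.

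Two questions guide the analysis. The first is why (\ref{main}) is true. We find that it holds for all $h$ and $n$, although modular inclusion fails already for two fermionic intervals. The reason is that transport of right endpoints conserves the incoming amplitudes, and transport of left endpoints conserves the outgoing ones.

The second question is how thoroughly transport mixes the intervals. For every $h$ and $n\geq2$, holonomies approximate any $SU(n)$ rotation of the amplitudes, chosen independently at each positive frequency. The boson and the fermion differ in the remaining $U(1)$ factor. For the fermion it reduces to a single number, the differential entropy of the loop. For the boson it is an arbitrary function of frequency.

Our construction of modes builds on earlier work. The fermionic modes are due to Casini and Huerta \cite{ch}. Arias, Casini, Huerta and Pontello \cite{achp} recast the spectral problem as a jump problem in the complex plane, related endpoint amplitudes by a residue argument, and solved the boson on two intervals. Hollands \cite{hollands} derived related Riemann--Hilbert problems in general chiral theories. We extend these methods to all $h$ and $n$ and to the complex frequencies which transport requires.

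Section~\ref{sec:review} reviews modular parallel transport and the modular operator of a free chiral field. Section~\ref{sec:modes} constructs the modes and the scattering matrix. Section~\ref{sec:transport} solves the transport problem, in equations (\ref{ladder}) and (\ref{wave}--\ref{rect}), and revisits modular inclusion. Section~\ref{sec:limits} gives explicit formulas for the fermion and the boson and studies a shrinking interval. Section~\ref{sec:curvature} computes the curvature and the holonomy group. We close with a discussion in Section~\ref{sec:discussion}.

\section{Review}
\label{sec:review}

We first recall the transport problem. We then describe the modular operator of a free chiral field in terms of holomorphic functions.

\subsection{Modular parallel transport}

Let $H(\lambda)$ be the two-sided modular Hamiltonians of a family of regions. Operators which commute with $H$ are called zero modes, and $P_0$ denotes the projection onto them. The generator of modular parallel transport is defined by \cite{mpt}
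\begin{equation}
[V,H]=(1-P_0)\,\partial_\lambda H,\qquad P_0[V]=0.
\label{def}
\end{equation}
A vector $\xi(\lambda)$ is parallel if $\partial_\lambda\xi=V\xi$. An operator with $e^{itH}Ve^{-itH}=e^{\pm2\pi t}V$ is called a scrambling mode \cite{chaos}. It is an eigenoperator of $[H,\,\cdot\,]$ with non-zero eigenvalue, so $P_0$ annihilates it.

One known source of scrambling modes is a half-sided modular inclusion \cite{wiesbrock}. This is an inclusion of algebras in which the modular flow of the larger one maps the smaller one into itself for all times of one sign. The difference of the two modular Hamiltonians is then a scrambling mode.

\subsection{Free chiral fields}

Consider a Hermitian field on a light ray whose correlators obey Wick's theorem, with two-point function proportional to $(x-x')^{-2h}$. We take $2h$ to be a positive integer and write $m=2h-1$. The field is bosonic for integer $h$ and fermionic otherwise. The complex fermion of \cite{cchw} is two copies of the case $h=\frac12$.

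The region is $R=I_1\cup\dots\cup I_n$, with $I_k=(a_k,b_k)$ and $a_1<b_1<a_2<\dots<b_n$. Its algebra is generated by the field smeared in $R$. The vacuum modular flow is the second quantization of a one-particle flow \cite{eo,foit}, so we work with one-particle operators throughout.

A one-particle state is a holomorphic function on the upper half-plane:
\begin{equation}
\xi(z)=\int_0^\infty dp\,e^{ipz}\hat\xi(p),\qquad \|\xi\|^2=\int_0^\infty dp\,p^{-m}|\hat\xi(p)|^2 .
\end{equation}
Up to a constant, the squared norm equals $\int dx\,|\xi|^2$ for $h=\frac12$ and $\int dx\,dy\,y^{2h-2}|\xi|^2$ for $h>\frac12$, where $z=x+iy$. The Cauchy--Schwarz inequality gives $|\xi(z)|\leq C\|\xi\|\,y^{-h}$.

The field smeared with $f(x)=\int dp\,e^{ipx}\hat f(p)$ creates a state $\xi_f$, which is the restriction to the upper half-plane of
\begin{equation}
G(z)=\partial_z^m\int\frac{dx}{2\pi i}\,\frac{f(x)}{x-z}.
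\label{cauchy}
\end{equation}
The boundary values of $G$ from above and below are $G^\pm=\pm\int dp\,\theta(\pm p)(ip)^m\hat f(p)e^{ipx}$. The Tomita operator $\Theta$ is the closure of $\xi_f\mapsto\xi_{\bar f}$ for $f\in C_c^\infty(R)$, and the modular operator is $\Delta=e^{-H}=\Theta^\dagger\Theta$. Notice that $\Theta\xi=-G^\#$, where $G^\#(z)=\overline{G(\bar z)}$.

\paragraph{The domain of $\Theta$}
We use the fact that, in every Sobolev space $H^\sigma(\mathbb R)$, $C_c^\infty(R)$ is dense among the elements supported in $\bar R$ \cite[Theorem 3.29]{mclean}. The squared graph norm of $\xi_f$ is $\int dp\,|p|^m|\hat f|^2$. The domain of $\Theta$ therefore consists of all $\xi_f$ with $f$ supported in $\bar R$ for which this integral is finite.

Equivalently, $\xi$ is in the domain if it extends to a holomorphic function $G_\xi$ on $\mathbb C\setminus\bar R$ such that $G_\xi$ and $G_\xi^\#$ have finite norm, $G_\xi=O(z^{-2h})$ at infinity, and
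\begin{equation}
\oint_{C_k}dz\,z^p\,G_\xi(z)=0\qquad(0\leq p<m,\quad 1\leq k\leq n).
\label{moments}
\end{equation}
Here $C_k$ is a contour around $\bar I_k$ alone. Indeed, these moment conditions say that the jump $G^+_\xi-G^-_\xi$ is the $m$-th derivative of some $f$ supported in $\bar R$.

\paragraph{The action of $\Delta$}
For $\xi$ in the domain of $\Theta$, the relation $\eta=\Delta\xi$ means that $\langle\xi_g,\eta\rangle=\langle\Theta\xi,\Theta\xi_g\rangle$ for all $g\in C_c^\infty(R)$. By Plancherel's theorem, the two sides equal $(-i)^m\int\bar g\,\eta/2\pi$ and $-i^m\int\bar g\,G_\xi^-/2\pi$. Hence, for any state $\eta$,
\begin{equation}
\eta=\Delta\xi\quad\Longleftrightarrow\quad \eta^+=(-1)^{2h}\,G_\xi^-\ \text{ on }R.
\label{jump}
\end{equation}

\section{Modular modes and scattering}
\label{sec:modes}

This section diagonalizes $H$. Scrambling modes shift the modular frequency by an imaginary amount, so we construct the modes in a complex strip of frequencies.

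\subsection{Modes and their amplitudes}

As in the fermionic theory, the natural coordinate is
\begin{equation}
X(z)=-\frac{A(z)}{B(z)},\qquad A=\prod_i(z-a_i),\qquad B=\prod_j(z-b_j).
\end{equation}
It maps each half-plane to itself and each $I_k$ onto $(0,\infty)$. We define its powers on $\mathbb C\setminus\bar R$ by taking $0<\arg X<2\pi$. Near the endpoints, $X\approx(z-a_i)/\rho_i$ and $X\approx r_j/(b_j-z)$, where
\begin{equation}
\rho_i=-B(a_i)/A'(a_i)>0,\qquad r_j=A(b_j)/B'(b_j)>0 .
\end{equation}

For complex $\nu$, let $\cV_\nu$ be the space of functions
\begin{equation}
G(z)=X(z)^{\nu-h}\,\frac{Q(z)}{B(z)^{2h}},\qquad Q\text{ a polynomial of degree}\leq 2h(n-1),
\label{ansatz}
\end{equation}
which obey the moment conditions (\ref{moments}). They decay as $z^{-2h}$, and on $R$ they satisfy $G^-=qG^+$ with $q=(-1)^{2h}e^{2\pi i\nu}$. By (\ref{jump}) they are modes with $H=-2\pi i\nu$. Physical frequencies are $\nu=is$ with $s$ real.

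Approaching the endpoints from the upper half-plane, we have
\begin{equation}
G\approx\alpha_i\,(z-a_i)^{\nu-h}\qquad\text{and}\qquad G\approx\gamma_j\,(b_j-z)^{-\nu-h}.
\label{amps}
\end{equation}
We call $\alpha_i$ the incoming and $\gamma_j$ the outgoing amplitudes. They are non-zero multiples of $Q(a_i)$ and $Q(b_j)$. By Liouville's theorem, any function with the same jump, decay and moments, and with singularities no stronger than (\ref{amps}), belongs to $\cV_\nu$. In particular, the elements of $\cV_\nu$ with $\alpha=0$ are exactly the elements of $\cV_{\nu+1}$ with $\gamma=0$.

\subsection{The scattering matrix}
\label{sec:unique}

Our analysis rests on the following uniqueness property:
\begin{itemize}
\item For $-1\leq\re\nu\leq0$, an element of $\cV_\nu$ with $\alpha=0$ vanishes.
\item For $0\leq\re\nu\leq1$, an element of $\cV_\nu$ with $\gamma=0$ vanishes.
\end{itemize}
The two statements are equivalent by the last remark. We prove them separately inside the strip and on its edges.

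\paragraph{Inside the strip}
Let $-1<\re\nu<0$ and $\alpha=0$. All endpoint exponents of $G$ have real part greater than $-h$, so $G$ and $G^\#$ have finite norm. If $G$ were non-zero, it would be an eigenvector of the positive operator $\Delta$ with eigenvalue $e^{2\pi i\nu}$. This number is not positive, so $G=0$.

\paragraph{Flux conservation}
Let $\nu=is$, so that $q$ is real, and suppose $q\neq1$. By (\ref{moments}), $G=\partial_z^m\Phi$ for a function $\Phi$ which is single-valued on $\mathbb C\setminus\bar R$ and $O(1/z)$ at infinity. Consequently
\begin{equation}
\sum_k\oint_{C_k}dz\,\Phi\,G^\#=0.
\label{pairing}
\end{equation}
On $I_k$, the combination $\Phi^--q\Phi^+$ is a polynomial of degree less than $m$. Subtracting a polynomial from $\Phi$, we obtain a function $\Psi$ near $\bar I_k$ with $\Psi^-=q\Psi^+$. The subtraction does not change the $k$-th integral, because $G^\#$ also obeys (\ref{moments}).

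Integrating the endpoint expansions term by term gives
\begin{equation}
\Psi\approx\frac{\alpha_k}{c}(z-a_k)^{\nu+h-1}\qquad\text{and}\qquad\Psi\approx\frac{\gamma_k}{c}(b_k-z)^{-\nu+h-1},
\end{equation}
where $c=\prod_{l=1}^m(\nu-h+l)\neq0$. The product $\Psi G^\#$ has no jump, and on $I_k$ it equals $q\,\Psi^+\overline{G^+}$. Its residues at $a_k$ and $b_k$ are $q|\alpha_k|^2/c$ and $-q|\gamma_k|^2/c$. Equation (\ref{pairing}) becomes
\begin{equation}
\sum_k|\alpha_k|^2=\sum_k|\gamma_k|^2 .
\label{flux}
\end{equation}

\paragraph{The edges of the strip}
It remains to show that for $\nu=is$, either of the conditions $\alpha=0$, $\gamma=0$ forces $G=0$. If $q\neq1$, then both hold by (\ref{flux}), and we can use a virial argument. The function $G$ has the form (\ref{cauchy}) with $f=(1-q)\Psi^+$ on $R$. Near an endpoint $x_0$, $f$ is $|x-x_0|^{h\pm is}$ times an analytic function, so $\hat f=O(|p|^{-h-1})$. Thus $f'\in H^{h-1}$ and $G^\pm\in H^{1-h}$.

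By the density property quoted above, we may test the equation $G^--qG^+=0$ on $R$ against $\bar f'$. In momentum space the result is
\begin{equation}
\int dp\,|p|^{2h}\left(\theta(-p)+e^{-2\pi s}\theta(p)\right)|\hat f(p)|^2=0,
\end{equation}
so $G=0$.

The case $q=1$ occurs only for $s=0$ and integer $h$. Then $G$ is rational. Its principal parts at $a_k$ and $b_k$ add up to a rational function whose denominator has degree at most $m$. By (\ref{moments}) this function is $O(z^{-m-1})$, so it vanishes. This completes the proof of uniqueness.

\paragraph{Incoming and outgoing bases}
The polynomial $Q$ has $m(n-1)+n$ coefficients. The moment conditions for $k=n$ follow from the others and the decay at infinity. Prescribing $\alpha$, or prescribing $\gamma$, therefore gives a square linear system, and we have just shown that it is non-singular in the corresponding strip. We define
\begin{align}
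u_i(\nu)&\in\cV_\nu\quad\text{with }\alpha_k=\delta_{ik} &&(-1\leq\re\nu\leq0),\\
v_j(\nu)&\in\cV_\nu\quad\text{with }\gamma_k=\delta_{jk} &&(0\leq\re\nu\leq1).
\end{align}
By Cramer's rule these functions are analytic in the endpoints. In $\nu$ they are ratios of entire functions of exponential type, with no poles in the indicated strips.

Treating $u$ and $v$ as row vectors, we define the scattering matrix by
\begin{equation}
u(\nu)=v(\nu)\,S(\nu).
\end{equation}
The matrix $S$ is regular for $-1\leq\re\nu\leq0$, and $S^{-1}$ is regular for $0\leq\re\nu\leq1$. By (\ref{flux}) and continuity, $S(is)$ is unitary. Conjugating the coefficients of $Q$ shows that $S(\bar\nu)=\overline{S(\nu)}$. Together these give $S(\nu)^{-1}=S(-\nu)^T$.

\subsection{Completeness}

For a half-line, the Mellin transform is a unitary parametrization of all states:
\begin{equation}
\Big\|\int ds\,F(s)\,z^{is-h}\Big\|^2=\int ds\,w(s)|F(s)|^2,\qquad w(s)=\frac{2\pi e^{-\pi s}}{|\Gamma(h+is)|^2}.
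\label{mellin}
\end{equation}
The same formula holds with $(-z)^{-is-h}$ in place of $z^{is-h}$. For $\mathbb C^n$-valued $F$ we set
\begin{equation}
\Oin F=\int ds\,u(is)F(s),\qquad \Oout F=\int ds\,v(is)F(s),\qquad\Oin=\Oout S .
\end{equation}
We now show that these maps are unitary from $L^2(w\,ds)\otimes\mathbb C^n$ onto the one-particle space, and that they turn $H$ into multiplication by $2\pi s$.

\paragraph{Wave packets}
Let $F$ have compact support. Split $u(is)$ into the singular terms (\ref{amps}), restricted to small discs around the endpoints, and a remainder. On the support of $F$, the remainder is dominated by a fixed function of $z$ with finite position-space norm. The singular terms are controlled by (\ref{mellin}). The same applies in the lower half-plane.

Hence $\Oin F$ lies in the domain of $\Theta$, and (\ref{jump}) gives $\Delta\Oin F=\Oin e^{-2\pi s}F$. Iterating this relation shows that $\Oin F$ has bounded modular energy. Polynomial approximation then gives $e^{-itH}\Oin F=\Oin e^{-2\pi ist}F$.

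Now send $t\to-\infty$. The contribution of the remainder tends to zero in norm, by the Riemann--Lebesgue lemma and dominated convergence. On the singular terms the phase $e^{-2\pi ist}$ acts as a dilation. The packets at the $b_j$ expand out of their discs, and those at the $a_i$ contract into theirs. Therefore
\begin{equation}
\Big\|e^{-itH}\Oin F-\sum_i\int ds\,F_i(s)\,e^{-2\pi ist}(z-a_i)^{is-h}\Big\|\longrightarrow0\qquad(t\to-\infty).
\label{asym}
\end{equation}
The $n$ packets become orthogonal in this limit, so $\Oin$ is an isometry. The analogous formula holds for $\Oout$ as $t\to+\infty$, with $(b_j-z)^{-is-h}$ in place of $(z-a_i)^{is-h}$.

\paragraph{No other states}
States of bounded modular energy are dense, so it suffices to expand such a state $\xi$. Define
\begin{equation}
Y_\xi(z)=X(z)^h\,G_\eta(z)\Big|_{\eta=X(z)^{-iH/2\pi}\xi}.
\end{equation}
By (\ref{jump}), each $G_\eta$ continues from below through $R$ to $(-1)^{2h}\Delta\eta$. On a fixed spectral subspace the continuation is locally bounded by a multiple of $\|\eta\|$, by the closed graph theorem, so we may let $\eta$ depend holomorphically on $z$. On the lower side of $R$, $\log X$ is larger by $2\pi i$. This multiplies $X^h$ by $(-1)^{2h}$ and $\eta$ by $\Delta^{-1}$. The factors cancel, and $Y_\xi$ has no jump.

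Since $\arg X$ is bounded, so are $\|\eta\|$ and $\|\Theta\eta\|$. It follows that $|Y_\xi|\leq C|X|^h|y|^{-h}$. Under this bound an isolated singularity is at most a pole, whose order can be read off along a vertical line. Thus $Y_\xi$ is regular at the $a_i$ and has poles of order at most $2h$ at the $b_j$. It is also $O(z^{-2h})$ at infinity. Hence $Y_\xi=Q_\xi/B^{2h}$, where $Q_\xi$ is a polynomial as in (\ref{ansatz}) which depends linearly and boundedly on $\xi$.

Evaluating $Q$ on the spectral projections of $\xi$ defines a finite polynomial-valued measure $dQ(s)$. Applying the definition of $Y$ to $X(z)^{iH/2\pi}\xi$ gives $G_\xi=\int X^{is-h}\,dQ(s)/B^{2h}$. Every spectral projection of $\xi$ obeys (\ref{moments}), so the integrand lies in $\cV_{is}$. We conclude that $\xi=\int u(is)\,d\mu(s)$ for a $\mathbb C^n$-valued measure $\mu$ of compact support.

Finally, as $t\to-\infty$,
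\begin{equation}
e^{2\pi ht}\,(e^{-itH}\xi)(a_i+e^{2\pi t}z)\longrightarrow\int z^{is-h}\,d\mu_i(s)
\end{equation}
pointwise. The left side has norm $\|\xi\|$, so the limit has finite norm. By (\ref{mellin}), $d\mu=F\,ds$ with $F$ square-integrable. Thus $\xi=\Oin F$, as required.

\section{Modular parallel transport on multiple intervals}
\label{sec:transport}

We first derive (\ref{main}) by differentiating the modes. As is customary, we state identities between unbounded operators through their action on modes. We then integrate the transport equation, and the result involves only unitary operators.

\subsection{Generators}

Through $\Oout$, a state is equivalent to $n$ wavefunctions $\int ds\,F_j(s)(-z)^{-is-h}$. Let $V_{b_j}$ act as $-\partial_z$ on the $j$-th of them and annihilate the others. Define $V_{a_i}$ in the same way through $\Oin$. These operators are translation generators, so $iV$ is self-adjoint and positive. Modular flow acts on the wavefunctions by dilations, which gives
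\begin{equation}
e^{itH}V_{b_j}e^{-itH}=e^{2\pi t}V_{b_j},\qquad e^{itH}V_{a_i}e^{-itH}=e^{-2\pi t}V_{a_i}.
\label{scrambling}
\end{equation}
On modes they act as\footnote{To check the first formula, take $F_j$ to be a polynomial times $e^{\nu^2}$ and shift the contour from $\re\nu=0$ to $\re\nu=1$. No pole of $v_j$ is crossed, by Section~\ref{sec:unique}. The minimum modulus theorem \cite{levin} supplies a sequence of cutoffs at which $v_j$ grows at most exponentially on the connecting arcs. The second formula is analogous.}
\begin{equation}
V_{b_j}v_k(\nu)=-\delta_{jk}(\nu+h)\,v_j(\nu+1),\qquad V_{a_i}u_k(\nu)=-\delta_{ik}(\nu-h)\,u_i(\nu-1).
\label{Vmodes}
\end{equation}

Consider now $\partial_{b_j}u_i(\nu)$ at fixed $z$. It has the same jump and decay as $u_i$. It also obeys (\ref{moments}), because the contours can be held fixed. The incoming amplitudes of $u_i$ do not depend on $b_j$, so near each $a_k$ the derivative is $O((z-a_k)^{\nu+1-h})$. Near $b_k$ with $k\neq j$ it is $O((b_k-z)^{-\nu-h})$. Near $b_j$ it behaves as $-(\nu+h)S_{ji}\,(b_j-z)^{-\nu-1-h}$.

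The derivative is therefore an element of $\cV_{\nu+1}$ with only one outgoing amplitude, and uniqueness identifies it. The same reasoning applies to $\partial_{a_i}v_j$. We obtain
\begin{align}
\partial_{b_j}u_i(\nu)&=-(\nu+h)\,S_{ji}(\nu)\,v_j(\nu+1)=V_{b_j}u_i(\nu),\nonumber\\
\partial_{a_i}v_j(\nu)&=-(\nu-h)\,[S(\nu)^{-1}]_{ij}\,u_i(\nu-1)=V_{a_i}v_j(\nu).
\label{ladder}
\end{align}
Differentiating $Hu=-2\pi i\nu\,u$ and $Hv=-2\pi i\nu\,v$ now gives
\begin{equation}
\partial_{b_j}H=[V_{b_j},H]=2\pi i\,V_{b_j},\qquad\partial_{a_i}H=[V_{a_i},H]=-2\pi i\,V_{a_i}.
\end{equation}
By (\ref{scrambling}) these operators contain no zero modes, so they solve (\ref{def}). This establishes (\ref{main}) for all $h$ and $n$.

\subsection{Finite transport}

Equation (\ref{ladder}) says that the incoming modes are parallel when right endpoints move, and the outgoing modes are parallel when left endpoints move. Write $a$ and $b$ for the two lists of endpoints. Transport along a path with fixed $a$, or with fixed $b$, depends only on the ends of the path:
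\begin{align}
W_{b\to b'}&=\Oin(a,b')\,\Oin(a,b)^\dagger=\lim_{t\to-\infty}e^{itH(a,b')}e^{-itH(a,b)},\nonumber\\
W_{a\to a'}&=\Oout(a',b)\,\Oout(a,b)^\dagger=\lim_{t\to+\infty}e^{itH(a',b)}e^{-itH(a,b)}.
\label{wave}
\end{align}
The limits are strong. The first follows from (\ref{asym}), in which the comparison packet is independent of $b$, and the second follows in the same way. Modular parallel transport in these directions is thus a M{\o}ller wave operator of scattering theory.

Along a general path, the incoming amplitudes of a parallel vector obey
\begin{equation}
dF+S^{-1}(d_aS)\,F=0,
\label{connection}
\end{equation}
where $d_a$ differentiates only the left endpoints. This is an ordinary $U(n)$ connection at each frequency. For the rectangle $(a,b)\to(a',b)\to(a',b')\to(a,b')\to(a,b)$ its holonomy is
\begin{equation}
g(s)=S(a,b')^{-1}\,S(a',b')\,S(a',b)^{-1}\,S(a,b).
\label{rect}
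\end{equation}

\paragraph{The gauge group}
From $\Theta\xi=-G_\xi^\#$ we find that $\Theta$ acts on amplitudes as $F(s)\mapsto(-1)^me^{2\pi s}\overline{F(-s)}$, whatever the endpoints. A half-line has the same formula. The second quantization of $\Oin$ is therefore a vacuum-preserving isomorphism from $n$ copies of the half-line algebra onto the algebra of $R$. It plays the role which the multi-local isomorphism of \cite{rt} plays for the fermion.

The unitaries which commute with $\Theta$ form the group
\begin{equation}
\mathcal G=\left\{\text{measurable }g:\mathbb R\to U(n)\ \text{ with }\ g(-s)=\overline{g(s)}\right\}.
\end{equation}
These are the Bogoliubov transformations which preserve both the vacuum and the algebra of $R$. All holonomies lie in $\mathcal G$, because $S(-is)=\overline{S(is)}$.

\subsection{Relation to modular inclusion}

Our derivation did not use a half-sided modular inclusion. In fact, shortening one of $n\geq2$ fermionic intervals never produces one.

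The modular flow of the fermion takes the field at $x\in R$ to a combination of fields at the $n$ solutions $z$ of $X(z)=e^{2\pi t}X(x)$, one in each interval \cite{ch}. The coefficient at $z$ is a non-zero multiple of
\begin{equation}
\frac{X(z)-X(x)}{z-x},
\end{equation}
so for $t\neq0$ all $n$ terms are present.

Remove a segment $(b_j-\delta,b_j)$ from $R$ and fix any $t\neq0$. Choose $x$ in a different interval $I_k$, close to $b_k$. Then $X(x)$ is large, and the solution $z\in I_j$ lies in the removed segment. A field smeared near $x$ belongs to the smaller algebra, but its image does not. The inclusion is thus not half-sided for either sign of $t$.

The check in Section 4.4 of \cite{cchw} follows points which start in the shortened interval, and misses those which start in the other one. The two-interval generators found there are unaffected, since they were also computed directly. For $n>2$, equation (\ref{ladder}) replaces the argument from modular inclusion.

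\section{Examples and limits}
\label{sec:limits}

Here we evaluate $S$ for the fermion and the boson. We then study a limit, for general $h$, which will be needed for the holonomy group. We write $\ell_k=b_k-a_k$.

\subsection{Free fermion}

For $h=\frac12$ there are no moment conditions, and
\begin{equation}
u_i(\nu)=\frac{(\rho_iX)^{\nu+1/2}}{z-a_i},\qquad S_{ji}(\nu)=\frac{(r_j\rho_i)^{\nu+1/2}}{b_j-a_i}.
\label{Sfermion}
\end{equation}
Cauchy's determinant formula gives
\begin{equation}
\det S=D^{2\nu},\qquad D=\frac{\prod_{i,j}|b_j-a_i|}{\prod_{i<k}|a_i-a_k|\,\prod_{j<l}|b_j-b_l|}.
\end{equation}
The entanglement entropy of the complex chiral fermion is $S_{\rm ent}=\frac16\log D$ up to a constant \cite{ch}. By (\ref{connection}), the holonomy of any loop obeys
\begin{equation}
\det g(s)=\exp\Big(-12\,is\oint d_aS_{\rm ent}\Big).
\label{diffent}
\end{equation}
The integral is the differential entropy of the loop. This extends the single-interval result of \cite{berry}.

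\subsection{Free boson}

For $h=1$, the functions (\ref{ansatz}) take the form
\begin{equation}
G=X^\nu\Big(\sum_i\frac{\rho_i^{\nu}\alpha_i}{z-a_i}+\sum_j\frac{r_j^{-\nu}\gamma_j}{b_j-z}\Big).
\end{equation}
There is one moment condition per interval. It involves the period matrices
\begin{equation}
M_{kj}=\oint_{C_k}\frac{dz}{2\pi i}\,\frac{(-X)^\nu}{z-b_j},\qquad N_{ki}=\oint_{C_k}\frac{dz}{2\pi i}\,\frac{(-X)^\nu}{z-a_i},
\end{equation}
and reads $N\rho^\nu\alpha=Mr^{-\nu}\gamma$, where $\rho$ and $r$ are diagonal matrices. Every column of $M$ and $N$ sums to one, so this condition includes the decay at infinity. By uniqueness, $M$ is invertible for $-1\leq\re\nu\leq0$. For any number of intervals we therefore have
\begin{equation}
S(\nu)=r^\nu\,M(\nu)^{-1}N(\nu)\,\rho^\nu .
\label{Sboson}
\end{equation}

\paragraph{Two intervals}
The vector $(1,1)$ is a left eigenvector of $M^{-1}N$ with eigenvalue one, by the column sums. It is also a right eigenvector, because $dX^\nu$ has no periods. Thus
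\begin{equation}
M^{-1}N=\frac12\begin{pmatrix}1+e^{i\vartheta}&1-e^{i\vartheta}\\1-e^{i\vartheta}&1+e^{i\vartheta}\end{pmatrix},\qquad e^{i\vartheta}=\frac{\det N}{\det M}.
\end{equation}
The column sums also give $\det M=M_{11}-M_{12}$. In the variable $\zeta=(z-b_1)/(z-b_2)$, this is the constant term in the Laurent series of $(-X)^\nu$. Summing the binomial series and applying Pfaff's transformation, we find
\begin{equation}
\det M=\Big(\frac{a_2-a_1}{b_2-b_1}\Big)^{\nu}\,{}_2F_1(-\nu,1+\nu;1;\chi),\qquad\chi=\frac{\ell_1\ell_2}{(a_2-a_1)(b_2-b_1)}.
\end{equation}
Exchanging $a\leftrightarrow b$ and $\nu\to-\nu$ gives $\det N$. Hence
\begin{equation}
\det S=D^{2\nu}e^{i\vartheta},\qquad e^{i\vartheta}=\frac{{}_2F_1(\nu,1-\nu;1;\chi)}{{}_2F_1(-\nu,1+\nu;1;\chi)}.
\label{theta}
\end{equation}
The same ratio enters the mutual information computed in \cite{achp}.

\subsection{One interval shrinks}
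\label{sec:shrink}

Let $h$ be arbitrary, take $\nu=is$ with $s\neq0$, and send $\ell_k\to0$ at fixed $a_k$. Let $Q_i$ solve the moment conditions with $Q_i(a_l)=\delta_{il}$. Reading off the amplitudes from (\ref{ansatz}) gives
\begin{equation}
S_{ji}=r_j^{\nu-h}\rho_i^{\nu+h}\left(\frac{A'(a_i)}{B'(b_j)}\right)^{2h}Q_i(b_j).
\end{equation}

The linear system for $Q_i$ is analytic in $\ell_k$ at $\ell_k=0$. At that point $X$ is regular and non-zero at $a_k$. The moment conditions on $C_k$ then allow only a pure pole $(z-a_k)^{-2h}$ in $G$, and the condition $Q(a_k)=0$ removes this pole. The homogeneous system thus reduces to the one for the remaining intervals, which is non-singular. It follows that $Q_i$ is analytic at $\ell_k=0$. The same argument applies to the system for $v_j(\nu+1)$.

Since $\rho_k$ has a simple zero at $\ell_k=0$, we obtain the following for $i,j\neq k$:
\begin{itemize}
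\item The entries $S_{ji}(\nu)$ and $[S(\nu+1)^{-1}]_{ij}$ are analytic in $\ell_k$. At $\ell_k=0$ they equal their values for the remaining intervals.
\item The entry $S_{jk}(\nu)$ is $\ell_k^{\,h+is}$ times an analytic function of $\ell_k$.
\end{itemize}
These expansions are uniform for $s$ in compact sets.

For $n=2$ and $k=2$, the leading coefficient of $S_{12}$ is non-zero. To see this, suppose that $Q_2(b_1)=0$ at $\ell_2=0$. The corresponding $G$ has $\alpha_1=\gamma_1=0$, and its primitive $\Phi$ has a simple pole at $a_2$. Repeat (\ref{pairing}) with $G^\#$ replaced by $G_0^\#$, where $G_0=X^{\nu-h}(z-b_1)^{-2h}$ is the mode of $I_1$ alone. The residues at $a_1$ and $b_1$ vanish. The residue at $a_2$ does not, because $G_0$ has no zeros. This is a contradiction.

\section{Curvature and holonomy}
\label{sec:curvature}

\subsection{Curvature}

The connection (\ref{connection}) is flat at fixed $a$ and at fixed $b$. Its remaining curvature components are $K_{ij}=\partial_{b_j}(S^{-1}\partial_{a_i}S)$. Let $\Pi_i$ be the projector onto the $i$-th amplitude, and let $\kappa(\nu)=(\nu+h)(\nu+1-h)$. We find
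\begin{equation}
\partial_{b_j}\!\left(S^{-1}\partial_{a_i}S\right)=\kappa(\nu)\,\Pi_i\,S(\nu+1)^{-1}\Pi_j\,S(\nu)-\kappa(\nu-1)\,S(\nu)^{-1}\Pi_j\,S(\nu-1)\,\Pi_i .
\label{toda}
\end{equation}

To derive this, set $L_j(\nu)=S(\nu+1)^{-1}\Pi_jS(\nu)$ and write (\ref{ladder}) in terms of $u$ alone:
\begin{align}
\partial_{b_j}u(\nu)&=-(\nu+h)\,u(\nu+1)\,L_j(\nu),\\
\partial_{a_i}u(\nu)&=-(\nu-h)\,u(\nu-1)\,\Pi_i+u(\nu)\,S^{-1}\partial_{a_i}S .
\end{align}
These are identities between meromorphic functions of $\nu$. Up to terms proportional to $u(\nu+1)$, the two mixed derivatives are
\begin{equation}
\partial_{a_i}\partial_{b_j}u=u(\nu)\,\kappa(\nu)\Pi_iL_j(\nu),\qquad
\partial_{b_j}\partial_{a_i}u=u(\nu)\left[\kappa(\nu-1)L_j(\nu-1)\Pi_i+K_{ij}\right].
\end{equation}
The omitted terms are less singular at the left endpoints. Comparing incoming amplitudes proves (\ref{toda}).

By (\ref{Vmodes}), the right side of (\ref{toda}) is the matrix of $[V_{a_i},V_{b_j}]$, which is the definition of curvature used in \cite{cchw}. Equation (\ref{toda}) is a multi-component non-Abelian Toda lattice \cite{mikhailov,ut}. Its two sets of times are the left and right endpoints, and its lattice direction is the imaginary part of the modular frequency.

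For $\nu=is$, the symmetries of $S$ give $K_{ij}=Z-Z^\dagger$. The matrix $Z$ has a single non-zero row:
\begin{equation}
Z_{il}=\kappa(\nu)\,[S(\nu+1)^{-1}]_{ij}\,S_{jl}(\nu).
\label{Z}
\end{equation}
Each curvature component therefore has rank at most two, however many intervals there are.

\paragraph{Fermion and boson}
Substituting (\ref{Sfermion}), we find for any number of fermionic intervals
\begin{equation}
Z_{il}=\frac{(\frac12+is)^2}{(b_j-a_i)(b_j-a_l)}\Big(\frac{\rho_l}{\rho_i}\Big)^{1/2+is},\qquad\tr K_{ij}=\frac{2is}{(b_j-a_i)^2}.
\end{equation}
The quadratic polynomial in $s$ accounts for the zero modes with up to two derivatives seen in \cite{cchw}.

The boson provides a check on (\ref{toda}). For two small intervals at distance $d$, equation (\ref{Sboson}) gives $S_{21}\approx-\nu(\ell_1\ell_2)^{\nu+1}/d^2$. Then (\ref{Z}) yields $\tr K_{12}\approx-4\nu^3\ell_1\ell_2/d^4$. Independently, (\ref{theta}) gives $\log\det S=2\nu\log\ell_1\ell_2+\nu^3\chi^2+O(\chi^3)$, and applying $\partial_{a_1}\partial_{b_2}$ reproduces the same value.

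\subsection{The holonomy group}

Fix a base point with $n\geq2$ intervals and a compact frequency window $J=[s_0,s_1]$ with $0<s_0<s_1$. Holonomies restrict to continuous maps $g:J\to U(n)$. Let $\mathcal K$ be the uniform closure of the group which they form. We find:
\begin{itemize}
\item For every $h$, $\mathcal K$ contains all continuous maps $J\to SU(n)$.
\item For the fermion, $\mathcal K$ consists of the continuous maps with $\det g(s)=e^{i\tau s}$ for some real $\tau$.
\item For the boson, $\mathcal K$ consists of all continuous maps $J\to U(n)$.
\end{itemize}
The window is arbitrary, and negative frequencies are fixed by conjugation. The last statement therefore implies that bosonic holonomies are dense in $\mathcal G$ in the strong operator topology.

The proof follows the idea of Ambrose and Singer \cite{as} that curvature generates holonomy. Let $\mathfrak k$ be the set of continuous maps $x:J\to\mathfrak u(n)$ with $e^{tx}\in\mathcal K$ for all real $t$. By the Trotter product and commutator formulas, $\mathfrak k$ is a closed real Lie algebra.

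This algebra contains $K_{ij}(a,b)$ for every allowed $b$, with $a$ as at the base point. Indeed, moving the right endpoints to $b$ leaves $F$ unchanged. There we may go $N$ times around a square of area $|t|/N$, and then return. As $N\to\infty$ the holonomy tends to $e^{\pm tK_{ij}}$, according to the orientation. Since $\mathfrak k$ is closed, we may also shrink intervals to points. By (\ref{Z}) and Section~\ref{sec:shrink}, $\mathfrak k$ contains the curvature of any one or two of the intervals, padded with zeros.

\paragraph{Mixing the intervals}
Choose two intervals, label them $1$ and $2$, and consider $K_{11}$ for small $\ell=\ell_2$. By Section~\ref{sec:shrink}, its diagonal part is analytic in $\ell$, and its off-diagonal entry is
\begin{equation}
Z_{12}=\ell^{\,h+is}\big(c(s)+O(\ell)\big).
\end{equation}
The continuous function $c$ has no zeros on $J$. This is because $\kappa(is)\neq0$, $[S(\nu+1)^{-1}]_{11}\to\ell_1^{-2\nu-2}$, and the leading coefficient of $S_{12}$ is non-zero.

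Take any continuous real linear functional which annihilates $\mathfrak k$. On the $(1,2)$ entry it acts as $\re\int d\mu$ for a complex measure $\mu$ on $J$. Applying it to $K_{11}$ gives
\begin{equation}
p(\ell)+\ell^h\,\re\int d\mu(s)\,c(s)\,\ell^{\,is}=O(\ell^{h+1}),
\end{equation}
where $p$ is analytic. It follows that $p=p_0\ell^h+O(\ell^{h+1/2})$ for a constant $p_0$, which vanishes unless $h$ is an integer. Setting $\ell=e^\tau$, we obtain
\begin{equation}
\varphi(\tau)\equiv p_0+\re\int d\mu(s)\,c(s)\,e^{is\tau}=O(e^{\tau/2})\qquad(\tau\to-\infty).
\end{equation}

The function $\varphi$ is the Fourier transform of a measure $\sigma$ supported on $-J\cup\{0\}\cup J$. For $\re\omega>0$ we have
\begin{equation}
\int_{-\infty}^0d\tau\,e^{\omega\tau}\varphi(\tau)=\int\frac{d\sigma(s)}{\omega+is}.
\end{equation}
The left side is analytic for $\re\omega>-\frac12$. The right side is analytic away from a segment of the imaginary axis and vanishes at infinity. Together they define an entire function, which must be zero. Hence $\sigma=0$, and so $\mu=0$.

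By the Hahn--Banach theorem, $\mathfrak k$ contains all continuous anti-Hermitian matrix functions supported in the entries $(1,2)$ and $(2,1)$. The same holds for every pair of intervals. Commutators then give all continuous maps $J\to\mathfrak{su}(n)$. Their exponentials generate all continuous maps $J\to SU(n)$, because that group of maps is connected. This proves the first statement.

\paragraph{The determinant}
We may now subtract the traceless part of any element of $\mathfrak k$. A single interval has $S=\ell^{2is}$, so $\mathfrak k$ contains $is$ times the identity. For the fermion, (\ref{diffent}) shows that no other determinants occur. The set of functions $e^{i\tau s}$ is uniformly closed on $J$, so the second statement follows.

For the boson, keep two intervals and use $\partial_{a_1}\partial_{b_2}\log\chi=0$ in (\ref{theta}):
\begin{equation}
\tr K_{12}=\frac{2is}{(b_2-a_1)^2}+i\,(\partial_{a_1}\log\chi)(\partial_{b_2}\log\chi)\,(\chi\partial_\chi)^2\vartheta .
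\end{equation}
The two logarithmic derivatives are non-zero and independent of $s$. Thus $\mathfrak k$ contains $i(\chi\partial_\chi)^2\vartheta$ times the identity for all small $\chi>0$. Being closed, it contains every Taylor coefficient of $i\vartheta$ in $\chi$.

To find these coefficients, put $\Lambda=\nu(\nu+1)$ and write
\begin{equation}
{}_2F_1(-\nu,1+\nu;1;\chi)=\sum_{p\geq0}\frac{\chi^p}{(p!)^2}\prod_{k=0}^{p-1}\big(k(k+1)-\Lambda\big).
\end{equation}
The terms of highest degree in $\Lambda$ sum to the Bessel function $J_0(2\sqrt{\Lambda\chi})=\prod_l(1-4\Lambda\chi/j_l^2)$, whose zeros $j_l$ are real. The coefficient of $\chi^p$ in the logarithm is therefore a polynomial in $\Lambda$ with leading term
\begin{equation}
-\frac{\Lambda^p}{p}\sum_l\big(4/j_l^2\big)^p\neq0 .
\end{equation}

The phase $i\vartheta$ is the difference of this logarithm at $\Lambda=\nu^2-\nu$ and at $\Lambda=\nu^2+\nu$. Hence the coefficient of $\chi^p$ in $\vartheta$ is a real odd polynomial in $s$ of degree exactly $2p-1$. These coefficients span all odd polynomials, which are dense among continuous functions on $J$ because $0\notin J$. So $\mathfrak k$ contains all continuous maps $J\to\mathfrak u(n)$, and the third statement follows.

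\section{Discussion}
\label{sec:discussion}

We have reduced modular parallel transport in all free chiral theories to one matrix, the scattering matrix of modular flow. The connection is (\ref{connection}), the holonomy of a rectangle is (\ref{rect}), and the curvature is (\ref{toda}). The right-moving sector of a non-chiral theory is obtained by reflection.

\paragraph{Fermion versus boson}
The modular Hamiltonian of the fermion is bilocal and that of the boson is completely non-local. This difference does not affect the form (\ref{main}) of the generators, nor the $SU(n)$ part of the holonomy group. It shows up in the determinant. The total scattering phase of the fermion is linear in frequency, so a loop records only its differential entropy in that phase. The extra bosonic phase $\vartheta$ produces polynomials of every odd degree, and this makes all of $\mathcal G$ accessible.

\paragraph{Higher weights}
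For $h>1$ we have determined the generators, the finite transport and the curvature, but the closure of the holonomy group only up to its determinant. Completing it requires the higher-weight analogue of (\ref{theta}). The case $h=2$ is of particular interest as a model of the $1/N$ corrections which motivated \cite{cchw}.

\paragraph{Interacting theories}
The limits in (\ref{wave}) refer only to modular flows, so they can be written down in any chiral theory. Our proof that they exist and are unitary uses the linearity of the jump problem (\ref{jump}), and it does not extend to interacting fields. Whether modular flow is asymptotically complete in those theories is a question which we leave open.

\begin{thebibliography}{99}

\bibitem{berry} B.~Czech, L.~Lamprou, S.~McCandlish and J.~Sully, \emph{Modular Berry connection}, arXiv:1712.07123.

\bibitem{mpt} B.~Czech, J.~de Boer, D.~Ge and L.~Lamprou, \emph{A modular sewing kit for entanglement wedges}, arXiv:1903.04493.

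\bibitem{algebraic} J.~de Boer, B.~Najian, J.~van der Heijden and C.~Zukowski, \emph{Modular chaos, operator algebras, and the Berry phase}, arXiv:2505.04682.

\bibitem{cchw} B.~Chen, B.~Czech, L.-Y.~Hung and G.~Wong, \emph{Modular parallel transport of multiple intervals in 1+1-dimensional free fermion theory}, arXiv:2211.12545.

\bibitem{achp} R.~E.~Arias, H.~Casini, M.~Huerta and D.~Pontello, \emph{Entropy and modular Hamiltonian for a free chiral scalar in two intervals}, arXiv:1809.00026.

\bibitem{ch} H.~Casini and M.~Huerta, \emph{Reduced density matrix and internal dynamics for multicomponent regions}, arXiv:0903.5284.

\bibitem{hollands} S.~Hollands, \emph{On the modular operator of multi-component regions in chiral CFT}, arXiv:1904.08201.

\bibitem{chaos} J.~de Boer and L.~Lamprou, \emph{Holographic order from modular chaos}, arXiv:1912.02810.

\bibitem{wiesbrock} H.-W.~Wiesbrock, \emph{Half-sided modular inclusions of von Neumann algebras}, Commun. Math. Phys. {\bf 157} (1993) 83.

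\bibitem{eo} J.-P.~Eckmann and K.~Osterwalder, \emph{An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields}, J. Funct. Anal. {\bf 13} (1973) 1.

\bibitem{foit} J.~J.~Foit, \emph{Abstract twisted duality for quantum free Fermi fields}, Publ. RIMS {\bf 19} (1983) 729.

\bibitem{mclean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press (2000).

\bibitem{levin} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, American Mathematical Society (1996).

\bibitem{rt} K.-H.~Rehren and G.~Tedesco, \emph{Multilocal fermionization}, arXiv:1205.0324.

\bibitem{mikhailov} A.~V.~Mikhailov, \emph{The reduction problem and the inverse scattering method}, Physica D {\bf 3} (1981) 73.

\bibitem{ut} K.~Ueno and K.~Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math. {\bf 4} (1984) 1.

\bibitem{as} W.~Ambrose and I.~M.~Singer, \emph{A theorem on holonomy}, Trans. Amer. Math. Soc. {\bf 75} (1953) 428.

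\end{thebibliography}

\end{document}
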